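\documentclass[11pt, letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LBS}{\mathfrak{LBS}}
\newcommand{\FY}{\mathbb{FY}}
\newcommand{\FYa}{\mathrm{FY}}
\newcommand{\OSbar}{\overline{\mathbb{OS}}}
\newcommand{\OSbara}{\overline{\mathrm{OS}}}
\newcommand{\BB}{\mathrm{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\title[A short proof of Koszul duality]{Chow rings, Orlik--Solomon algebras, and a short proof of Koszul duality}
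\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Coron states that the duals of the Chow rings of matroids with building sets form a Koszul operad, whose Koszul dual consists of the projective Orlik--Solomon algebras. We give a short proof, valid over the integers. We filter the dual of the bar construction by a monomial order. In each weight, every graded piece but one is the cochain complex of a cone, and the remaining piece computes the Orlik--Solomon algebra. We also give a short proof that the operad has a quadratic Gr\"obner basis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

De Concini and Procesi \cite{DCP} attach a smooth compactification to the projective complement of a hyperplane arrangement, once a building set $\cG$ of the intersection lattice $\cL$ has been chosen. Each closed boundary stratum is a product of compactifications of the same kind, so the homology groups of these varieties carry composition maps. For braid arrangements one obtains the hypercommutative operad. Getzler \cite{Getzler} proved by mixed Hodge theory that this operad is Koszul, and that its Koszul dual comes from the cohomology of the complements.

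Both sides of this duality make sense for every geometric lattice. They become the Chow rings $\FYa(\cL,\cG)$ of Feichtner and Yuzvinsky \cite{FY} and the projective Orlik--Solomon algebras $\OSbara(\cL)$ (see \cite{OS}). Coron \cite{Coron} introduced a Feynman category $\LBS$ over which the duals of the former make up an operad $\FY^\vee$, and the latter an odd cooperad $\OSbar$. The purpose of this article is to prove the two main results of that work \cite[Corollary 1.1 and Theorem 1.3]{Coron} in a simpler way.

\begin{theo}\label{theokoszul}
The operad $\FY^\vee$ is Koszul and its Koszul dual cooperad is $\OSbar$. More precisely, iterated residues define a quasi-isomorphism of odd cooperads from $\OSbar$ to the bar construction of $\FY^\vee$.
\end{theo}

\begin{theo}\label{theogrobner}
The operad $\FY^\vee$ has a presentation with one generator in each arity, and the ideal of relations has a quadratic Gr\"obner basis.
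\end{theo}

All geometric lattices and all building sets are allowed. We work over $\Z$. The groups that occur are free and the leading coefficients are $1$, so both theorems follow over every field.

Coron gives two arguments for Koszulness. The first uses Poincar\'e duality to identify the bar construction with the Leray model of Bibby, Denham and Feichtner. It then quotes their main theorem \cite{BDF}, which is proved with sheaves on posets along a sequence of combinatorial blowups. The second deduces Koszulness from Theorem \ref{theogrobner} by extending the methods of Dotsenko--Khoroshkin \cite{DK} and Hoffbeck \cite{Hoffbeck} to $\LBS$. With rational coefficients, the exact sequence behind the first argument is also a case of the tropical Deligne resolution of Amini and Piquerez \cite{AP}, which relies on tropical Poincar\'e duality.

Our proof of Theorem \ref{theokoszul} runs as follows. The dual of the bar construction is a sum of rings indexed by nested sets $S$. These rings are quotients of one polynomial ring, and the differential is a signed sum of quotient maps, so a monomial order filters the complex. Whether a monomial $m$ is standard for $S$ depends on $S$ only through $S\cup\supp(m)$. Hence the sets $S$ for which $m$ is standard form a cone, unless $m$ is a power of the variable attached to the top of $\cL$. What survives is a rank truncation of the nested set complex, and its homology is a graded piece of $\OSbara(\cL)$. This uses no Poincar\'e duality, Leray model, blowups or sheaves, and no operadic criterion for Koszulness. Apart from elementary simplicial homology, the only result we quote is the Gr\"obner basis of the commutative ring $\FYa(\cL,\cG)$ from \cite{FY}, which is also an input of \cite{Coron}.

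The closest precedent for this cancellation is Yuzvinsky's reduction of the De Concini--Procesi model to its critical monomials \cite{Yuz}, extended to polymatroids and arbitrary building sets by Pagaria and Pezzoli \cite{PP}. They work with the Gysin differential, starting from a monomial basis of the whole model, and construct an explicit homotopy or a Morse matching. Working with restriction maps is what reduces the cancellation to the remark on cones above. For Theorem \ref{theogrobner} we keep Coron's plan of counting normal monomials, but we use a different order on operadic monomials (see Remark \ref{rmkorder}).

The article is organized as follows. Section \ref{secprelim} collects the combinatorics. Section \ref{secoperads} describes the two (co)operads and the standard monomials. Section \ref{secgrobner} proves Theorem \ref{theogrobner}. Section \ref{seckoszul} proves Theorem \ref{theokoszul}, and its homology computation does not depend on Section \ref{secgrobner}. From \cite{Coron} we assume only definitions.

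\section{Combinatorial preliminaries}\label{secprelim}

\subsection{Lattices, building sets and nested sets}

Let $\cL$ be a geometric lattice of rank $r\geq1$ with set of atoms $E$. We identify each element of $\cL$ with the set of atoms below it and call it a \emph{flat}. Thus $\cL=[\emptyset,E]$.

\begin{defi}[Building set, nested set \cite{DCP,FK}]
Let $\cG\subseteq\cL\setminus\{\emptyset\}$. The \emph{factors} of a flat $X$ are the maximal members of $\cG$ contained in $X$. We call $\cG$ a \emph{building set} if for every $X$ the join map $\prod_F[\emptyset,F]\to[\emptyset,X]$, with $F$ running over the factors of $X$, is an isomorphism. A subset of $\cG$ is \emph{nested} if none of its antichains with two or more members has its join in $\cG$.
\end{defi}

We always assume $E\in\cG$, since these pairs $(\cL,\cG)$ are the arities of $\LBS$ and all other pairs are products of them. A nested set is \emph{spanning} if it contains $E$.

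Every atom lies in $\cG$, and every flat is the disjoint union of its factors. Joins in a product are computed coordinatewise, which gives:
\begin{itemize}
\item[$(*)$] if $X$ is the join of some members of $\cG$, then each factor of $X$ is the join of those among them that it contains.
\end{itemize}
It follows that \emph{the maximal members of a nested set are the factors of its join}. So the join of a nested set is its union, and any two of its members are comparable or disjoint.

An interval $[X,Y]$ carries the \emph{induced building set} $\{X\vee K: K\in\cG,\ K\subseteq Y,\ K\not\subseteq X\}$. This is a building set because, for $Z\in[X,Y]$, the interval $[X,Z]$ is the product of the intervals $[X\cap F,F]$ over the factors $F$ of $Z$, and the maximal induced members below $Z$ are the flats $X\cup F$ with $F\not\subseteq X$.

A spanning nested set $S$ is a tree under inclusion, with root $E$. For $G\in S$ let $\tau_S(G)$ be the union of the children of $G$. We call $[\tau_S(G),G]$ the \emph{local interval} at $G$ and write $\cG_G$ for its induced building set. The \emph{block} and the \emph{local rank} of $G$ are
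\[
b_S(G)=G\setminus\tau_S(G),\qquad r_S(G)=\rk G-\rk\tau_S(G).
\]
The blocks are nonempty and partition $E$, and the local ranks add up to $r$.

For $K\in\cG$, let $v(K)$ be the smallest member of $S$ containing $K$, and put $\bar K=K\vee\tau_S(v(K))$. The factors of $\tau_S(v(K))$ belong to $S$, so $K\not\subseteq\tau_S(v(K))$ and $\bar K\in\cG_{v(K)}$. The next lemma is the known product decomposition of strata (see \cite{DCP,BDF,Coron}).

\begin{lemma}\label{lemmasub}
Let $S$ be a spanning nested set. For $G\in S$ write $\tau=\tau_S(G)$.
\begin{enumerate}
\item Each $Y\in\cG_G$ has exactly one factor $\hat Y\in\cG$ not contained in $\tau$. It satisfies $Y=\hat Y\cup\tau$, and it is the largest $K\in\cG$ with $K\vee\tau=Y$. The map $Y\mapsto\hat Y$ is an order embedding of $\cG_G$.
\item Families $(T_G)_{G\in S}$ of spanning nested sets of the local intervals correspond bijectively to nested sets $T\supseteq S$, through
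\[
T=\{\hat Y: G\in S,\ Y\in T_G\},\qquad T_G=\{\bar K:K\in T,\ v(K)=G\}.
\]
\item For $Y\in T_G$, the map $X\mapsto X\cup\tau$ identifies the local interval of $T$ at $\hat Y$ with that of $T_G$ at $Y$, building sets included. Moreover $b_T(\hat Y)=Y\setminus\tau_{T_G}(Y)$.
\end{enumerate}
\end{lemma}

We say that $T$ is obtained by \emph{substituting} the $T_G$ into $S$.

\begin{proof}
(1) Write $Y=K\vee\tau$ with $K\in\cG$, and apply $(*)$ to $K$ and the children of $G$. Every factor of $Y$ other than the one containing $K$ lies in $\tau$. This gives the first two sentences. If $Y\subseteq Z$ in $\cG_G$, then $\hat Y$ lies in a factor of $Z$, which must be $\hat Z$. The converse is clear.

(2) Start from $(T_G)$. Since $\hat G=G$, we have $T\supseteq S$. Let $A\subseteq T$ be an antichain with join $J\in\cG$, and let $G=v(J)$. Each member of $A$ either lies in $\tau$ or equals $\hat Y$ for some $Y\in T_G$. These $Y$ form an antichain with join $\bar J\in\cG_G$, so there is exactly one of them. By (1) we get $J\subseteq\hat Y\in A$, hence $A=\{\hat Y\}$. Thus $T$ is nested.

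Conversely, let $T\supseteq S$ be nested, and let $K_1,\dots,K_n\in T$ be incomparable with $v(K_i)=G$. They are maximal in the nested set that they form with the children of $G$. So they are factors of $K_1\vee\dots\vee K_n\vee\tau$, and none lies in $\tau$. For $n=1$ this shows that the two constructions are inverse to each other. For $n\geq2$ it shows, by (1), that the join is not in $\cG_G$. Thus $T_G$ is nested.

(3) Let $W=Y\setminus\hat Y\subseteq\tau$. Then $[\emptyset,Y]=[\emptyset,\hat Y]\times[\emptyset,W]$, and each member of $\cG$ inside $Y$ lies in $\hat Y$ or in $W$. The members of $T$ strictly inside $\hat Y$ are the $\hat Z$ with $Z\in T_G$, $Z\subsetneq Y$, together with members lying in $\tau$, and the latter cover $\hat Y\cap\tau$. Hence $\tau_{T_G}(Y)=\tau_T(\hat Y)\sqcup W$, and the claims follow.
\end{proof}

\subsection{The Feichtner--Yuzvinsky rings}

Let $R=\Z[x_G:G\in\cG]$ and $h_G=\sum_{K\supseteq G}x_K$, so that also $R=\Z[h_G:G\in\cG]$. The variables have \emph{weight} $1$. The ring $\FYa(\cL,\cG)$ is the quotient of $R$ by the elements $h_H$ for $H$ an atom and the products $\prod_{G\in A}x_G$ for $A$ not nested.

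Order the variables linearly so that $x_G\prec x_K$ whenever $G\supsetneq K$, and compare monomials of equal weight lexicographically. Order monomials in the $h_G$ in the same way. The least one of weight $p$ is $h_E^p$.

\begin{defi}[Standard monomial]\label{defstandard}
Let $S$ be a spanning nested set. A monomial $m$ with exponents $(a_K)_{K\in\cG}$ is \emph{$S$-standard} if $T=S\cup\supp(m)$ is nested and $a_K<r_T(K)$ for all $K\in T$. Here $\supp(m)=\{K:a_K>0\}$. For $S=\{E\}$ we just say \emph{standard}.
\end{defi}

\begin{theo}[{\cite[Theorem 2 and Corollary 1]{FY}}]\label{theoFY}
For any order as above, the ideal defining $\FYa(\cL,\cG)$ has a Gr\"obner basis made of the non-nested products and the elements
\[
h_G^{\rk G-\rk\bigvee A}\prod_{K\in A}x_K,
\]
where $G\in\cG$ and $A$ is a possibly empty nested antichain with $\bigvee A\subsetneq G$. The monomials in the $x_G$ divisible by no leading term are the standard ones, and they form a $\Z$-basis of $\FYa(\cL,\cG)$.
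\end{theo}

A monomial in the $h_G$ equals the corresponding monomial in the $x_G$ plus smaller ones. Therefore the standard monomials in the $h_G$ also form a basis, and every other monomial in the $h_G$ equals, in $\FYa(\cL,\cG)$, a combination of smaller standard ones. From now on monomials of $R$ are taken in the $h_G$.

In Definition \ref{defstandard} the weight of $m$ is at most $r-|T|$, with equality only for
\[
m_T:=\prod_{K\in T}h_K^{r_T(K)-1}.
\]
In particular the top weight of $\FYa(\cL,\cG)$ is $r-1$, with basis $h_E^{r-1}$. Let $\Psi$ be the linear form that takes the value $1$ on $h_E^{r-1}$ and vanishes in lower weights. Theorem \ref{theoFY} also gives $x_Kh_E^{r-\rk K}=0$ for $K\neq E$, and hence
\begin{equation}\label{eqabsorb}
h_G\,h_E^{r-\rk G}=h_E^{r-\rk G+1}\qquad(G\in\cG).
\end{equation}

\subsection{The Orlik--Solomon algebras}

Let $\Lambda$ be the exterior algebra on generators $e_H$, $H\in E$, with its basis $(e_I)_{I\subseteq E}$. For $X\subseteq E$ let $\iota_X$ be the odd derivation sending $e_H$ to $1$ if $H\in X$ and to $0$ otherwise. These derivations anticommute and square to zero. Put $\delta=\iota_E$. Multiplication by any $e_H$ is a contracting homotopy of $(\Lambda,\delta)$, and $\ker\delta=\delta\Lambda$ is the subalgebra generated by the differences $e_H-e_{H'}$.

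Let $D$ be the span of the $e_I$ with $I$ dependent. The Orlik--Solomon ideal is $D+\delta D$, and $\OSbara(\cL)$ is the image of $\delta\Lambda$ in the quotient by this ideal. If $\alpha\in\delta\Lambda$ lies in the ideal, then $\alpha=\delta(e_H\alpha)\in\delta D$. Hence
\begin{equation}\label{eqOS}
\OSbara^k(\cL)=\delta\Lambda^{k+1}/\delta D^{k+1}.
\end{equation}

\section{(Co)operads over \texorpdfstring{$\LBS$}{LBS}}\label{secoperads}

An operad $\mathbb P$ over $\LBS$ assigns to each pair $(\cL,\cG)$ a group $\mathbb P(\cL,\cG)$, functorially in isomorphisms. Write $\mathbb P(S)$ for the tensor product of its values on the local intervals of $S$. The operad comes with natural maps $\mathbb P(S)\to\mathbb P(\cL,\cG)$, compatible with substitution. Through Lemma \ref{lemmasub} they give maps $\mathbb P(T)\to\mathbb P(S)$ for $T\supseteq S$. In a cooperad the arrows are reversed. In an odd cooperad the elementary cocompositions, those along the sets $\{G,E\}$, anticommute instead of commuting. See \cite{Coron,KW} for the categorical formulation.

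\subsection{The Feichtner--Yuzvinsky cooperad}

Let $\FY(S)$ be the tensor product of the Feichtner--Yuzvinsky rings of the local intervals of $S$. The structure maps of the cooperad $\FY$ are induced by the surjective ring morphisms
\[
\rho_S:R\longrightarrow\FY(S),\qquad h_K\longmapsto h_{\bar K}\ \text{ in the tensor factor indexed by } v(K).
\]
For completeness, here is why $\rho_S$ factors through $\FYa(\cL,\cG)$. If $H$ is an atom then so is $\bar H$, so $\rho_S(h_H)=0$. For $K\notin S$, the variable $x_K$ is sent to $x_Y$ if $K=\hat Y$ for some $Y$, and to $0$ otherwise. Indeed, with $G=v(K)$, these values send $h_K-h_G$ to $\sum_{\bar K\subseteq Y\subsetneq G}x_Y=h_{\bar K}-h_G$, as required. By Lemma \ref{lemmasub}(2), non-nested products are therefore sent to zero.

For $T\supseteq S$ the structure map $\FY(S)\to\FY(T)$ sends $\rho_S(f)$ to $\rho_T(f)$, as one sees on the generators $h_K$. So we may regard every $\FY^\vee(S)$ as a group of linear forms on $R$, and the composition maps $\FY^\vee(T)\to\FY^\vee(S)$ become inclusions.

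\begin{prop}\label{propstandard}
The elements $\rho_S(m)$ with $m$ $S$-standard form a basis of $\FY(S)$. For any other monomial $m$, the element $\rho_S(m)$ is a combination of the $\rho_S(m')$ with $m'$ $S$-standard and $m'\prec m$.
\end{prop}

\begin{proof}
The map $\rho_S$ matches the variables $h_{\hat Y}$ with the generators $h_Y$ of the tensor factors. By Lemma \ref{lemmasub}(2) and (3), it matches $S$-standard monomials with tensor products of standard monomials. This proves the first claim.

By Lemma \ref{lemmasub}(1), any other variable $h_K$ has the same image as the smaller variable $h_{\hat Y}$ with $Y=\bar K$. Also by Lemma \ref{lemmasub}(1), the order of the $h_{\hat Y}$ induces on each tensor factor an order to which Theorem \ref{theoFY} applies. So a monomial that is not $S$-standard can be rewritten in terms of smaller monomials, and we conclude by induction.
\end{proof}

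\subsection{Generators and relations}

Let $\Psi_S\in\FY^\vee(S)$ be the tensor product of the forms $\Psi$ of the local intervals. As a form on $R$ it is their operadic composite along $S$. It has weight $r-|S|$ and satisfies $\Psi_S(m_S)=1$. The first lemma below is a triangularity argument of the kind used for maximal building sets in \cite{BES,Larson}. The second is a computation from \cite[Section 4.1]{Coron}, which we redo.

\begin{lemma}\label{lemmagen}
The forms $\Psi_T$ span $\FY^\vee(\cL,\cG)$.
\end{lemma}

\begin{proof}
Let $m$ be standard, and start from the nested set $\supp(m)\cup\{E\}$. At a member $G$ of local rank at least $2$, we may substitute $\{Y,G\}$ with $Y$ an atom of the local interval. This lowers the local rank of $G$ by one and adds a member of local rank one. Repeating, we reach a nested set $T$ with $m_T=m$. The only $T$-standard monomial of weight $r-|T|$ is $m_T$. By Proposition \ref{propstandard}, $\Psi_T$ vanishes on all smaller monomials of that weight. So these forms pair unitriangularly with the standard basis.
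\end{proof}

\begin{lemma}\label{lemmarel}
The form $\sum_{G\in\cG,\ H\in G\neq E}\Psi_{\{G,E\}}$ does not depend on the atom $H$.
\end{lemma}

\begin{proof}
We may assume $r\geq2$. Every standard monomial of weight $r-2$ has the form $m=h_K^{\rk K-1}h_E^{r-\rk K-1}$ with $K\in\cG\setminus\{E\}$. We compute $\Psi_{\{G,E\}}(m)$.

If $K\subseteq G$, the tensor factor of $[\emptyset,G]$ receives weight $\rk K-1$. So the value is $1$ if $G=K$ and $0$ otherwise. If $K\not\subseteq G$, that factor receives weight $0$, so the value is $0$ unless $G$ is an atom. In that case $K\vee G$ has corank $r-\rk K-1$, and \eqref{eqabsorb} in $[G,E]$ gives $h_{K\vee G}^{\rk K-1}h_E^{r-\rk K-1}=h_E^{r-2}$. So the value is $1$.

Exactly one $G$ containing $H$ contributes, namely $G=K$ if $H\in K$ and $G=H$ if not. The sum therefore takes the value $1$ on $m$, whatever $H$ is.
\end{proof}

\subsection{The Orlik--Solomon cooperad}

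For $G\in\cG\setminus\{E\}$ let $\Delta_G$ be the algebra morphism from $\Lambda$ to the tensor product of the exterior algebras of $[G,E]$ and $[\emptyset,G]$ given by
\[
\Delta_G(e_H)=1\otimes e_H\ \text{ if }H\in G,\qquad \Delta_G(e_H)=e_{G\vee H}\otimes1\ \text{ if }H\notin G.
\]
The Koszul sign rule is used throughout. The cocomposition of $\OSbar$ along $G$ is the residue
\[
\Res_G=\Delta_G\,\iota_G=(1\otimes\delta)\Delta_G:\ \OSbara(\cL)\longrightarrow\OSbara([G,E])\otimes\OSbara([\emptyset,G]).
\]
It is well defined by \eqref{eqOS}. Indeed $\Res_G\delta e_I=(1\otimes\delta)(\delta\otimes1)\Delta_Ge_I$, and if $I$ is dependent then $\Delta_Ge_I$ is zero or has a dependent tensor factor.

Coron uses $(\delta\otimes1)\Delta_G$, which equals $-\Res_G$ on $\ker\delta$. Multiplication by $(-1)^k$ in degree $k$ intertwines the two conventions. We also let cocompositions have degree $-1$ instead of shifting the grading.

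\section{A quadratic Gr\"obner basis}\label{secgrobner}

The free operad on one generator in each arity has the spanning nested sets as a basis, and composition is substitution. We call them \emph{operadic monomials}. We say that $U$ \emph{divides} $T$ if $T$ is obtained by substituting $U$ at a single member of some $S$.

As for shuffle operads, each lattice now comes with a linear order on its atoms. An atom $Z$ of an interval $[X,Y]$ is identified with the set $Z\setminus X$. These sets partition $Y\setminus X$ and are ordered by their least elements. A family of total orders on operadic monomials, one for each such ordered arity, is \emph{admissible} if substitution is strictly increasing in each $T_G$. A subset of an ideal is a \emph{Gr\"obner basis} if the leading monomial of every nonzero element of the ideal is divisible by the leading monomial of an element of the subset.

\subsection{An admissible order}

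For distinct $A,B\subseteq E$, put $A<B$ if the least element of their symmetric difference lies in $B$. This is a total order. Two sets of atoms of an interval compare in the same way as their unions in $E$.

We \emph{read} a spanning nested set $T$ as follows. At each step, the \emph{available} members are the maximal ones among those not yet read. We read the available member with the greatest block and write that block down. This produces a word $w(T)$ whose letters partition $E$.

At any step, the available members are the factors of the complement of the letters already written. So they depend only on those letters, and in particular $w(T)$ determines $T$. We order operadic monomials by comparing their words lexicographically.

\begin{prop}\label{proporder}
This order is admissible.
\end{prop}

\begin{proof}
Let $T>T'$ be obtained from $S$ by substitutions that differ only at $G$. Since the orders are total, it is enough to show that $T_G>T'_G$.

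Call a member $K$ \emph{inner} if $v(K)=G$, and call its block an inner letter. The inner letters are those contained in $b_S(G)$. By Lemma \ref{lemmasub}, the other members and their blocks are the same for $T$ and $T'$. The inner members of $T$ form a subtree with root $G$, which is a copy of $T_G$ with the same blocks. An inner member other than $G$ becomes available exactly when its parent, which is inner, has been read. So the inner letters of $w(T)$ spell $w(T_G)$, and likewise for $T'$.

Let $B>B'$ be the letters at the first position where $w(T)$ and $w(T')$ differ. At that step the same members are available in $T$ and in $T'$. The one with block $B$ in $T$ is inner, since otherwise $B$ would also be an available block of $T'$. So $T'$ has available inner members, and their blocks are at most $B'$. The next inner letter of $w(T')$ is one of these blocks, hence is less than $B$. The earlier inner letters agree, so $T_G>T'_G$.
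\end{proof}

\begin{rmk}\label{rmkorder}
On quadratic monomials this order agrees with the rule of \cite[Section 5.4]{Coron}, so the leading terms below are the same as there. That rule contracts a common minimal member when there is one, and otherwise compares the first minimal members. As stated, it is not transitive. Take the partition lattice of $\{1,\dots,6\}$ with its minimal building set and the lexicographic order on atoms, and let
\begin{gather*}
S_1=\{34,56,156,234,E\},\qquad S_2=\{23,56,456,23456,E\},\\
S_3=\{24,124,1234,12345,E\}.
\end{gather*}
The rule gives $S_2<S_3<S_1$ because $23<24<34$. After contracting $56$ it gives $S_1<S_2$ because $15<23$. Proposition \ref{proporder} repairs this point.
\end{rmk}

\subsection{Normal monomials}

Let $H_0$ be the least atom. For every other atom $H$, consider the quadratic element
\begin{equation}\label{eqrel}
\sum_{H\in G\neq E}\{G,E\}\ -\sum_{H_0\in G\neq E}\{G,E\}
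\end{equation}
of the free operad. The span of these elements does not depend on the order of the atoms. The word of $\{G,E\}$ starts with $E\setminus G$, and every $G\neq H$ occurring in \eqref{eqrel} is greater than $H$ as a set. So the leading monomial is $\{H,E\}$, with coefficient $1$. Call $T$ \emph{normal} if it is divisible by no such leading monomial.

The quadratic divisors of $T$ correspond to the members $K\neq E$, by taking $S=T\setminus\{K\}$. The two blocks of the divisor are those of $K$ and of its parent $K^+$. So $T$ is normal if and only if, for all $K\in T\setminus\{E\}$,
\begin{equation}\label{eqnormal}
r_T(K)=1\quad\Longrightarrow\quad\min b_T(K)<\min b_T(K^+).
\end{equation}

\begin{lemma}\label{lemmacount}
The map $T\mapsto m_T$ sends normal operadic monomials injectively to standard monomials.
\end{lemma}

\begin{proof}
Let $S=\supp(m_T)\cup\{E\}$. For $G\in S$ we have $r_T(G)\leq r_S(G)$, so $m_T$ is standard. The nested set $U=T_G$ is normal, its members other than the root have local rank one, and its size $r_S(G)-r_T(G)+1$ is determined by $m_T$. It remains to see that such a $U$ is determined by its size.

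Suppose $|U|>1$, and let $Y$ be the least atom of the local interval. By \eqref{eqnormal}, the member of $U$ whose block contains $Y$ has no child. So it is not the root, it has rank one, and it equals $Y$. Thus $U$ is obtained from $\{Y,G\}$ by substituting at $G$ a nested set of the same kind with one member fewer. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theogrobner}]
Let $Q$ be the quotient of the free operad by the ideal generated by the elements \eqref{eqrel}. By Lemmas \ref{lemmarel} and \ref{lemmagen}, $T\mapsto\Psi_T$ defines a surjective morphism of operads $Q\to\FY^\vee$. By Proposition \ref{proporder}, a monomial that is not normal equals in $Q$ a combination of smaller ones, so the normal monomials span $Q(\cL,\cG)$. By Lemma \ref{lemmacount}, their number is at most the rank of the free group $\FY^\vee(\cL,\cG)$. Hence they form a basis and $Q\simeq\FY^\vee$.

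If a nonzero element of the ideal had a normal leading monomial, rewriting its other terms would give a nontrivial linear relation among normal monomials. So the elements \eqref{eqrel} form a Gr\"obner basis.
\end{proof}

\section{Koszulness}\label{seckoszul}

\subsection{The bar construction}

We spell out the definitions of \cite{KW} and \cite[Section 6.2]{Coron} in the case at hand. Take anticommuting variables $\varepsilon_G$ for $G\in\cG\setminus\{E\}$, with partial derivatives $\partial_G$. For a spanning nested set $S=\{G_1,\dots,G_k,E\}$ put $\varepsilon_S=\varepsilon_{G_1}\cdots\varepsilon_{G_k}$, which is defined up to sign. The bar construction of $\FY^\vee$ is
\[
\BB(\cL,\cG)=\bigoplus_S\FY^\vee(S)\,\varepsilon_S,\qquad d(\varphi\,\varepsilon_S)=\sum_{G\in S\setminus\{E\}}\varphi\,\partial_G\varepsilon_S ,
\]
where $\varphi$ is regarded on the right as an element of $\FY^\vee(S\setminus\{G\})$. The cocomposition along $G$ sends $\varphi\,\varepsilon_S$ to $\varphi\,\partial_G\varepsilon_S$, this time regarded as an element of $\BB([G,E])\otimes\BB([\emptyset,G])$ through Lemma \ref{lemmasub} for $\{G,E\}$. It is zero if $G\notin S$.

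The summand of $S$ has \emph{degree} $k=|S|-1$, and $d$ preserves the weight $p$. Write $\BB_p$ for the subcomplex of weight $p$. Nonzero elements have $k+p\leq r-1$, and the \emph{diagonal} $k+p=r-1$ has the elements $\Psi_S\varepsilon_S$ as a basis. The Koszul dual cooperad consists of the cycles on the diagonal. The operad is \emph{Koszul} when the bar construction has no other homology.

From now on we fix $0\leq p\leq r-1$ and put $k=r-1-p$. Simplicial chain complexes are augmented and graded by the number of vertices.

\subsection{The homology of the bar construction}

Let $\cN_k$ be the simplicial complex of nested sets whose union has rank at most $k$. None of them contains $E$. We write its chains in the variables $\varepsilon_G$.

\begin{prop}\label{propcone}
The map $\pi:\BB_p\to C_\bullet(\cN_k)$ given by $\varphi\,\varepsilon_S\mapsto\varphi(h_E^p)\,\varepsilon_S$ is a quasi-isomorphism.
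\end{prop}

\begin{proof}
The dual of $\BB_p$ is the weight $p$ part of $\bigoplus_S\FY(S)\,\varepsilon_S$, with differential
\[
\rho_S(f)\,\varepsilon_S\longmapsto\sum_{G}\rho_{S\cup\{G\}}(f)\,\varepsilon_G\varepsilon_S ,
\]
the sum being over the $G\notin S$ with $S\cup\{G\}$ nested. For each monomial $m$ of weight $p$, the elements $\rho_S(m')\varepsilon_S$ with $m'\preceq m$ span a subcomplex $F_m$. By Proposition \ref{propstandard}, the graded piece of this finite filtration at $m$ is the cochain complex of the simplicial complex
\[
\cN(m)=\{S\setminus\{E\}:\ m\text{ is $S$-standard}\}.
\]

Suppose that $\supp(m)$ contains some $G\neq E$. Adding $G$ to $S$ or removing it does not change $S\cup\supp(m)$. So $\cN(m)$ is a cone with apex $G$, or has no faces at all, and the graded piece is acyclic.

The only remaining monomial is the least one, $h_E^p$. It is $S$-standard exactly when $p<r_S(E)$, so $\cN(h_E^p)=\cN_k$. Hence the inclusion of $F_{h_E^p}=C^\bullet(\cN_k)$ is a quasi-isomorphism of bounded complexes of finitely generated free groups. Its transpose is $\pi$.
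\end{proof}

Let $\Gamma_k$ be the simplicial complex of sets of atoms whose join has rank at most $k$. Its chain complex is a subcomplex of $(\Lambda,\delta)$. It contains all of $\Lambda^j$ for $j\leq k$, and it is $D^{k+1}$ in degree $k+1$. Since $(\Lambda,\delta)$ is acyclic, \eqref{eqOS} gives
\begin{equation}\label{eqatomic}
H_j(\Gamma_k)=0\ \text{ for }j<k,\qquad H_k(\Gamma_k)=\OSbara^k(\cL).
\end{equation}
The comparison of $\cN_k$ with $\Gamma_k$ is a variant of classical results of Folkman \cite{Folkman} and Feichtner--M\"uller \cite{FM}.

\begin{lemma}\label{lemmaatoms}
Choose an atom $\mu(G)\in G$ for each $G\in\cG$. The simplicial map $\mu:\cN_k\to\Gamma_k$ induces an isomorphism $\mu_*$ in homology, and $\mu_*$ does not depend on the choices.
\end{lemma}

\begin{proof}
For a nonempty order ideal $J$ of $\cL$, let $\cN_J$ and $\Gamma_J$ be the complexes of nested sets and of sets of atoms whose join lies in $J$. We show by induction on $|J|$ that $\mu:\cN_J\to\Gamma_J$ is an isomorphism in homology.

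If $J=\{\emptyset\}$, both complexes consist of the empty face. If $J=[\emptyset,X]$ with $X\neq\emptyset$, then $\Gamma_J$ is a simplex and $\cN_J$ is a cone whose apex is any factor $F$ of $X$. Indeed, if an antichain below $X$ contains $F$ and has its join in $\cG$, that join is $F$ by maximality. In all other cases $J$ is a union of two smaller ideals, and we apply the Mayer--Vietoris sequence and the five lemma.

Two choices $\mu,\mu'$ give contiguous maps, because $\mu(U)\cup\mu'(U)\subseteq\bigcup U$ for every face $U$. So they agree in homology.
\end{proof}

The complex $\BB_p$ vanishes above degree $k$. By Proposition \ref{propcone}, Lemma \ref{lemmaatoms} and \eqref{eqatomic}, it has no homology below degree $k$. \emph{So $\FY^\vee$ is Koszul, and $\mu_*\pi$ is an isomorphism from $H_k(\BB_p)$ to $\OSbara^k(\cL)$.} It remains to compare the cocompositions.

\subsection{The Koszul dual cooperad}

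For $S=\{G_1,\dots,G_k,E\}$, numbered as in $\varepsilon_S$, put $\iota_S=\iota_{G_k}\cdots\iota_{G_1}$. For $\alpha\in\delta\Lambda^{k+1}$ define
\[
\omega(\alpha)=\sum_{|S|=k+1}\iota_S(\alpha)\,\Psi_S\,\varepsilon_S .
\]
This does not depend on the numberings, and it is natural in isomorphisms. It is the counterpart of the map $e_H\mapsto\sum_{G\ni H}\varepsilon_G$ of \cite{BDF}.

Number $S$ so that each member comes after those it contains, with $G_{k+1}=E$. Put $X_j=G_1\cup\dots\cup G_j$ and $b_j=b_S(G_j)=X_j\setminus X_{j-1}$. The $X_j$ form a strictly increasing chain of flats. Each $\iota_{G_j}$ is $\iota_{b_j}$ plus some of the $\iota_{b_i}$ with $i<j$, so
\begin{equation}\label{eqblocks}
\iota_S=\iota_{b_k}\cdots\iota_{b_1},\qquad \iota_S\,\delta=\iota_S\,\iota_{b_{k+1}}.
\end{equation}
If $|I|=k+1$ and $\iota_S\delta e_I\neq0$, then $I$ has one atom in each $X_j\setminus X_{j-1}$, so it is independent. By \eqref{eqOS}, $\iota_S$ and $\omega$ are therefore defined on $\OSbara^k(\cL)$.

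\begin{lemma}\label{lemmaomega}
The map $\omega$ takes values in cycles and commutes with cocompositions.
\end{lemma}

\begin{proof}
Let $|S|=k$ and write $\iota_S\alpha=\sum_H\lambda_He_H$. This element is killed by $\iota_G$ for every $G\in S$, including $G=E$ because $\delta\alpha=0$. So the $\lambda_H$ add up to zero on each block of $S$. Up to a global sign, the coefficient of $\varepsilon_S$ in $d\omega(\alpha)$ is
\[
\sum_{G\in S}\ \sum_{Y\in\cG_G\setminus\{G\}}\iota_{\hat Y}(\iota_S\alpha)\,\Psi_{S\cup\{\hat Y\}}
=\sum_{G\in S}\ \sum_{H\in b_S(G)}\lambda_H\sum_{\substack{Y\in\cG_G\setminus\{G\}\\ H\in Y}}\Psi_{S\cup\{\hat Y\}}.
\]
The equality holds because $\hat Y$ is the union of $Y\cap b_S(G)$ and of whole blocks of $S$. By Lemma \ref{lemmarel} in the local interval at $G$, the innermost sum does not depend on $H\in b_S(G)$. So the coefficient is zero.

Now let $S=\{G,K_2,\dots,K_k,E\}$, and form the $\bar K_i$ with respect to $\{G,E\}$. The basis element $\Psi_S\,\varepsilon_{\bar K_2}\cdots\varepsilon_{\bar K_k}$ has coefficient $\iota_{K_k}\cdots\iota_{K_2}\iota_G\alpha$ in the cocomposition of $\omega(\alpha)$ along $G$. Its coefficient in $(\omega\otimes\omega)\Res_G\alpha$ is $\iota_{\bar K_k}\cdots\iota_{\bar K_2}\Delta_G\iota_G\alpha$, where each $\iota_{\bar K_i}$ acts on its own tensor factor. For $K$ one of the $K_i$, evaluation on the generators $e_H$ gives
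\[
\iota_{\bar K}\Delta_G=\begin{cases}\Delta_G(\iota_K-\iota_G)&\text{if }K\supsetneq G,\\ \Delta_G\,\iota_K&\text{otherwise.}\end{cases}
\]
Since $\iota_G^2=0$, the two coefficients agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theokoszul}]
We have seen that $\FY^\vee$ is Koszul and that $\omega$ is a morphism of odd cooperads. We show that $\pi\omega\mu_*$ is the identity of $H_k(\cN_k)$. Since $\pi$ and $\mu_*$ are isomorphisms in homology, it follows that $\omega$ is one too.

Faces of $\cN_k$ have at most $k$ vertices, so $H_k(\cN_k)$ is the group of cycles $z$ of degree $k$. Fix a face $S\setminus\{E\}=\{G_1,\dots,G_k\}$, numbered as in \eqref{eqblocks}. Since $\rk X_k\leq k$, we have $\rk X_j=j$ for $j\leq k$, and $m_S=h_E^p$. So the coefficient of $\varepsilon_S$ in $\pi\omega\mu_*(z)$ is $\iota_S(\mu z)$. By Lemma \ref{lemmaatoms} we may compute it with a choice of $\mu$ adapted to $S$. We take $\mu(K)$ in the last of the blocks $b_1,\dots,b_{k+1}$ that meets $K$. Then $\iota_S(\mu\varepsilon_S)=1$ by \eqref{eqblocks}.

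Suppose that $\iota_S\mu$ is nonzero on some face with $k$ vertices. By \eqref{eqblocks} its vertices can be numbered $K_1,\dots,K_k$ with $\mu(K_j)\in b_j$, which means that $K_j\subseteq X_j$ and $K_j\not\subseteq X_{j-1}$. The flats $K_1\cup\dots\cup K_j\subseteq X_j$ increase strictly, so they equal $X_j$ by rank. As $K_j$ is maximal among $K_1,\dots,K_j$, it is a factor of $X_j$. It is therefore one of $G_1,\dots,G_j$, and $K_j\not\subseteq X_{j-1}$ forces $K_j=G_j$. Hence $\iota_S(\mu z)$ is the coefficient of $\varepsilon_S$ in $z$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
O.~Amini and M.~Piquerez.
\newblock Homological smoothness and Deligne resolution for tropical fans.
\newblock arXiv:2405.05718.

\bibitem{BES}
S.~Backman, C.~Eur, and C.~Simpson.
\newblock Simplicial generation of Chow rings of matroids.
\newblock {\em J. Eur. Math. Soc.}, 26:4491--4535, 2024.

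\bibitem{BDF}
C.~Bibby, G.~Denham, and E.~M. Feichtner.
\newblock A Leray model for the Orlik--Solomon algebra.
\newblock {\em Int. Math. Res. Not.}, 2021. arXiv:1910.10001.

\bibitem{Coron}
B.~Coron.
\newblock Matroids, Feynman categories, and Koszul duality.
\newblock arXiv:2211.12370.

\bibitem{DCP}
C.~De~Concini and C.~Procesi.
\newblock Wonderful models of subspace arrangements.
\newblock {\em Selecta Math. (N.S.)}, 1(3):459--494, 1995.

\bibitem{DK}
V.~Dotsenko and A.~Khoroshkin.
\newblock Gr\"obner bases for operads.
\newblock {\em Duke Math. J.}, 153(2):363--396, 2010.

\bibitem{FK}
E.~M. Feichtner and D.~N. Kozlov.
\newblock Incidence combinatorics of resolutions.
\newblock {\em Selecta Math. (N.S.)}, 10(1):37--60, 2004.

\bibitem{FM}
E.~M. Feichtner and I.~M\"uller.
\newblock On the topology of nested set complexes.
\newblock {\em Proc. Amer. Math. Soc.}, 133(4):999--1006, 2005.

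\bibitem{FY}
E.~M. Feichtner and S.~Yuzvinsky.
\newblock Chow rings of toric varieties defined by atomic lattices.
\newblock {\em Invent. Math.}, 155(3):515--536, 2004.

\bibitem{Folkman}
J.~Folkman.
\newblock The homology groups of a lattice.
\newblock {\em J. Math. Mech.}, 15:631--636, 1966.

\bibitem{Getzler}
E.~Getzler.
\newblock Operads and moduli spaces of genus $0$ Riemann surfaces.
\newblock In {\em The moduli space of curves}, Progr. Math. 129, pages 199--230. Birkh\"auser, 1995.

\bibitem{Hoffbeck}
E.~Hoffbeck.
\newblock A Poincar\'e--Birkhoff--Witt criterion for Koszul operads.
\newblock {\em Manuscripta Math.}, 131(1--2):87--110, 2010.

\bibitem{KW}
R.~M. Kaufmann and B.~C. Ward.
\newblock Feynman categories.
\newblock {\em Ast\'erisque}, 387, 2017.

\bibitem{Larson}
M.~Larson.
\newblock Straightening laws for Chow rings of matroids.
\newblock arXiv:2402.03444.

\bibitem{OS}
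P.~Orlik and L.~Solomon.
\newblock Combinatorics and topology of complements of hyperplanes.
\newblock {\em Invent. Math.}, 56(2):167--189, 1980.

\bibitem{PP}
R.~Pagaria and G.~M. Pezzoli.
\newblock Hodge theory for polymatroids.
\newblock arXiv:2105.04214.

\bibitem{Yuz}
S.~Yuzvinsky.
\newblock Small rational model of subspace complement.
\newblock {\em Trans. Amer. Math. Soc.}, 354(5):1921--1945, 2002.

\end{thebibliography}

\end{document}
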